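\documentclass[]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\d}{{\rm d}}
\newcommand{\op}{{\rm op}}
\newcommand{\ones}{\bm{1}}
\newcommand{\id}{{\mathbf I}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\oP}{o_{\P}}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\def\GOE{{\rm GOE}}
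\def\Crit{{\rm Crit}}
\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cN{{\mathcal N}}
\def\ba{{\bm a}}\def\bb{{\bm b}}\def\bd{{\bm d}}\def\bg{{\bm g}}
\def\bbm{{\bm m}}\def\bu{{\bm u}}\def\bv{{\bm v}}\def\bw{{\bm w}}
\def\bx{{\bm x}}\def\by{{\bm y}}\def\bz{{\bm z}}\def\bzero{{\bm 0}}
\def\bA{{\bm A}}\def\bC{{\bm C}}\def\bH{{\bm H}}\def\bP{{\bm P}}
\def\bW{{\bm W}}\def\bX{{\bm X}}\def\bY{{\bm Y}}
\def\bsigma{{\bm\sigma}}\def\bxi{{\bm\xi}}
\def\bSigma{{\bm\Sigma}}\def\bLambda{{\bm\Lambda}}
\def\om{\overline{\bm m}}\def\hm{\widehat{\bm m}}
\def\XB{\widehat{\bm X}_{\rm Bayes}}

\begin{document}

\title{TAP free energy and Bayes estimation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan, Mei and Montanari proved that, in $\Z_2$ synchronization at a large enough constant signal-to-noise ratio, every low energy critical point of the Thouless-Anderson-Palmer (TAP) free energy approximates the Bayes estimator. We give a short proof of this theorem. The TAP free energy is strongly convex near the signal and, once a few spins are revealed, the posterior mean nearly solves the TAP equations. We establish both facts from scratch, using only a tail bound for the norm of a Gaussian matrix. The argument needs no Kac-Rice formula, no analysis of message passing, and no formula for the Bayes risk. In an independent appendix we also shorten the proof of the same authors' bound on the expected number of critical points, replacing free probability by a Gaussian interpolation.
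\end{abstract}

\section{Introduction and main results}

Variational inference replaces the computation of a posterior mean by the minimization of a free energy. To justify this replacement in high dimension, one has to relate the critical points of a random non-convex function to a sum with exponentially many terms.

A basic test case is $\Z_2$ synchronization. A signal $\bx$ is drawn uniformly from $\{+1,-1\}^n$, and we observe
\begin{equation}\label{eq:model}
\bY=\frac{\lambda}{n}\bx\bx^\sT+\bW .
\end{equation}
The noise $\bW\sim\GOE(n)$ is independent of $\bx$. It is symmetric, with independent entries $W_{ij}\sim\cN(0,1/n)$ for $i<j$ and $W_{ii}\sim\cN(0,2/n)$. The data do not determine the global sign of $\bx$, so the natural target is
\[
\XB=\E[\bx\bx^\sT\mid\bY].
\]
The posterior is a Sherrington-Kirkpatrick (SK) measure with a ferromagnetic bias, at inverse temperature $\beta=\lambda$. For such measures Thouless, Anderson and Palmer \cite{TAP77} proposed the free energy
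\begin{equation}\label{eq:TAP}
\cF_{\beta,\lambda}(\bbm)=-\frac1n\sum_{i=1}^n h(m_i)-\frac{\beta}{2n}\<\bbm,\bY\bbm\>-\frac{\beta^2}{4}[1-Q(\bbm)]^2,
\qquad \bbm\in[-1,1]^n,
\end{equation}
where $Q(\bbm)=\|\bbm\|_2^2/n$ and $h(m)=-\frac{1+m}{2}\log\frac{1+m}{2}-\frac{1-m}{2}\log\frac{1-m}{2}$. Its gradient exists only in the open cube.

Fan, Mei and Montanari \cite{FMM21} showed that minimizing $\cF_{\lambda,\lambda}$ recovers $\XB$ when $\lambda$ is a large constant. Their proof bounds the expected number of critical points, analyzes the resulting variational formula, and concludes that low energy critical points attain the Bayes risk, whose limit was computed in \cite{DAM17}. Here we compare the critical points with the posterior directly, without computing the risk of either.

\subsection{Bayes estimation in $\Z_2$ synchronization}

The following is the main theorem of \cite{FMM21} (Theorem 1.2 there), together with the uniqueness statement later added in \cite[Corollary 2.2]{CFM23}.

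\begin{theorem}\label{thm:main}
Let
\[
\cC_{\lambda,n}=\big\{\bbm\in(-1,1)^n:\ \nabla\cF_{\lambda,\lambda}(\bbm)=\bzero,\ \ \cF_{\lambda,\lambda}(\bbm)\le-\lambda^2/3\big\}.
\]
There is a constant $\lambda_0$ such that the following holds for every fixed $\lambda>\lambda_0$. With probability tending to one, $\cC_{\lambda,n}$ consists of exactly two points $\pm\bbm_\star$, which are the global minimizers of $\cF_{\lambda,\lambda}$. Moreover,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\E\Big[\Big(\sup_{\bbm\in\cC_{\lambda,n}}\frac1{n^2}\|\bbm\bbm^\sT-\XB\|_F^2\Big)\ones\{\cC_{\lambda,n}\ne\emptyset\}\Big]=0 .
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:main}--\ref{sec:cavity} and has two ingredients. First, up to sign, all low energy critical points lie in a convex neighborhood of $\bx$ on which the entropy term makes the free energy strongly convex. Second, after conditioning on fewer than $\sqrt n$ coordinates of $\bx$, the posterior has small covariance, and its mean is an approximate solution of the TAP equations. Strong convexity forces this mean to be close to $\bbm_\star$. Since $\bbm_\star\bbm_\star^\sT$ depends on $\bY$ alone, Jensen's inequality removes the conditioning.

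\begin{remark}
Only the first ingredient requires $\lambda$ to be large. As in \cite{FMM21}, we do not optimize $\lambda_0$, and we make no claim about global minimizers for $1<\lambda\le\lambda_0$.
\end{remark}

\subsection{The complexity of the TAP free energy}

The route of \cite{FMM21} passes through a bound on the number of critical points. We do not need this bound, but it is of separate interest and also admits a short proof.

Fix $\beta>0$ and $\lambda\ge0$. For $\bbm\in(-1,1)^n$, set $\theta(\bbm)=(Q,M,A,E)(\bbm)$, where
\[
M(\bbm)=\frac{\<\bx,\bbm\>}{n},\qquad A(\bbm)=\frac{\<\bbm,\arctanh(\bbm)\>}{n},
\]
\[
E(\bbm)=-\frac1n\sum_{i=1}^nh(m_i)-\frac{A(\bbm)}2-\frac{\beta^2}{4}\big(1-Q(\bbm)^2\big).
\]
Let $\Crit_n(U,V)$ count the critical points $\bbm\in V^n$ of $\cF_{\beta,\lambda}$ with $\theta(\bbm)\in U$. For $\theta=(q,\varphi,a,e)$ with $q>0$, let $\gamma_\theta$ be the density of $\cN(\beta\lambda\varphi,\beta^2q)$, and put
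\[
\Delta(\theta)=\frac1{4\beta^2}\Big[\frac{a-\beta\lambda\varphi^2}{q}-\beta^2(1-q)\Big]^2,\qquad
\tau(\theta)=\Big(q,\ \varphi,\ a,\ \frac a2-\frac{\beta^2}4(1-q^2)-e\Big).
\]
With $T(z)=(\tanh^2z,\ \tanh z,\ z\tanh z,\ \log(2\cosh z))$, define
\[
S(\theta;\omega)=\Delta(\theta)-\<\omega,\tau(\theta)\>+\log\int_\R e^{\<\omega,T(z)\>}\gamma_\theta(z)\,\d z,
\qquad S_\star(\theta)=\inf_{\omega\in\R^4}S(\theta;\omega).
\]

\begin{theorem}[{\cite[Theorem 1.1]{FMM21}}]\label{thm:complexity}
Let $\beta>0$, $\lambda\ge0$ and $\eta,b\in(0,1)$. Write $V_n=[-1+e^{-n^b},1-e^{-n^b}]$. For every closed $U\subseteq[\eta,1]\times\R^3$,
\[
\limsup_{n\to\infty}\frac1n\log\E[\Crit_n(U,V_n)]\le\sup_{\theta\in U}S_\star(\theta).
\]
\end{theorem}

Appendix \ref{sec:complexity} contains the proof. It is independent of the proof of Theorem \ref{thm:main}.

\subsection{Notations}

Scalar functions act on vectors coordinatewise. We write $X_n=\oP(a_n)$ if $X_n/a_n\to0$ in probability as $n\to\infty$, with $\lambda$ fixed. The principal submatrix of $\bW$ indexed by $S\subseteq[n]$ is $\bW_S$. It is a rescaled GOE matrix, so for fixed $S$ and $t>0$ \cite[Theorem II.11]{DS01},
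\begin{equation}\label{eq:tail}
\P\big(\|\bW_S\|_\op>2\sqrt{|S|/n}+t\big)\le2e^{-nt^2/4}.
\end{equation}
This is the only external result, beyond elementary probability, used for Theorem \ref{thm:main}.

\section{Related literature}

Celentano, Fan and Mei \cite{CFM23} showed that for every $\lambda>1$ there is a local minimizer near the Bayes estimator, around which the TAP free energy is strongly convex. They combine the Kac-Rice formula with Gaussian comparison, and rely on \cite{FMM21} to exclude other low energy critical points. Celentano \cite{Cel24} obtained local convexity without Kac-Rice, by conditioning on the iterates of approximate message passing (AMP). That route uses state evolution and the Bayes optimality of AMP \cite{DAM17}. These local results cover a wider range of $\lambda$ than ours.

The closest works in method concern sampling. Hou, Liu and Yu \cite{HLY26} bound the distance from a posterior mean to a TAP stationary point by the TAP gradient at that mean, and use AMP to locate the convex region. Li \cite{Li26} makes such a comparison for pinned posteriors in $\Z_2$ synchronization, building on the convexity results of \cite{CFM23,Cel24} and the overlap estimates of \cite{EKJ17}. He also proves strong convexity of a TAP functional near the vertices of the cube. Thus the scheme of combining a small gradient with convexity is not new, and neither is convexity near the signal. Our contribution is to show that, for Theorem \ref{thm:main}, soft versions of these inputs suffice and have short direct proofs. In particular, we only need the overlap to concentrate around a random value that we never identify, and the TAP minimizer itself places the posterior mean in the convex region.

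Several of our steps are adaptations of known ones. The decorrelation of spins by pinning is due to Montanari \cite{Mon08} and Raghavendra and Tan \cite{RT12}. Coja-Oghlan and Perkins \cite{CP19} used it to construct approximate belief propagation fixed points on sparse graphs. The passage from overlap concentration to the TAP equations is Talagrand's cavity argument \cite[Chapter 1]{Tal10}; see also \cite{Cha10}. Our localization step follows \cite[Appendix C]{FMM21}, with a single inequality in place of the chaining and recursion used there. The splitting of a vector into its largest coordinates and a remainder is standard in compressed sensing.

The complexity of the TAP free energy was first computed, non-rigorously, by Bray and Moore \cite{BM80}; see \cite{Bou26} for recent work on a generalized TAP functional. Appendix \ref{sec:complexity} keeps the Kac-Rice strategy of \cite{ABC13,FMM21}. The near positivity of the bulk of the Hessian goes back to Plefka \cite{Ple82}, the Sudakov-Fernique inequality was applied to this Hessian in \cite{CFM23}, and concentration of a regularized log-determinant is used in \cite{FMM21,BBM22}. We depart from \cite{FMM21} in bounding the mean log-determinant by interpolation, and in using a Chernoff bound instead of large deviations on a space of measures.

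\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Until the appendix, write $\cF=\cF_{\lambda,\lambda}$ and
\[
\Theta(\bbm)=\lambda\bY\bbm-\lambda^2[1-Q(\bbm)]\bbm .
\]
The definitions of $\Theta$ and of $M(\bbm)=\<\bx,\bbm\>/n$ apply on the closed cube. On the open cube,
\begin{align}
n\nabla\cF(\bbm)&=\arctanh(\bbm)-\Theta(\bbm),\label{eq:grad}\\
n\nabla^2\cF(\bbm)&=\diag\Big(\frac1{1-\bbm^2}\Big)-\lambda\bY+\lambda^2[1-Q(\bbm)]\id-\frac{2\lambda^2}n\bbm\bbm^\sT.\label{eq:hess}
\end{align}
Critical points are therefore the solutions of the TAP equations $\bbm=\tanh\Theta(\bbm)$. Set
\[
\delta=\lambda^{-6},\qquad \cD=\{\bbm\in(-1,1)^n:\ M(\bbm)\ge1-\delta\},
\]
and note that $\cD$ is convex. Our first proposition describes the landscape. It is proved in Section \ref{sec:landscape}.

\begin{proposition}\label{prop:landscape}
For every sufficiently large $\lambda$ there are events $\cE_n$, with $\P(\cE_n)\to1$, on which $\|\bW\|_\op\le3$ and the following hold.
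\begin{enumerate}
\item[(a)] Every $\bbm\in\cC_{\lambda,n}$ satisfies $|M(\bbm)|\ge1-\delta/3$.
\item[(b)] $n\nabla^2\cF(\bbm)\succeq\id/2$ for all $\bbm\in\cD$.
\item[(c)] $\cC_{\lambda,n}=\{\bbm_\star,-\bbm_\star\}$ with $M(\bbm_\star)\ge1-\delta/3$, and these points are the global minimizers of $\cF$.
\end{enumerate}
\end{proposition}

The second concerns the posterior. It is proved in Section \ref{sec:cavity}.

\begin{proposition}\label{prop:cavity}
For every $\lambda>0$ there are deterministic integers $0\le k=k_n<\sqrt n$ such that the conditional mean $\om$ and covariance $\bSigma$ of $\bx$ given $(\bY,x_1,\dots,x_k)$ satisfy
\[
\|\bSigma\|_F=\oP(n),\qquad \|\om-\tanh\Theta(\om)\|_2=\oP(\sqrt n).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:landscape}(c), only \eqref{eq:main} remains. Let $\hm$ be the lexicographically first global minimizer of $\cF$, which is a Borel function of $\bY$. On $\cE_n$ we have $\bbm_\star=\pm\hm$. Outside $\cE_n$, set $\bbm_\star=\hm$.

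\medskip\noindent{\bf Step 1. Locate the pinned mean.}
Since $\hm$ depends only on $\bY$,
\[
\E\big[\<\hm,\bx-\om\>^2\,\big|\,\bY,x_1,\dots,x_k\big]=\<\hm,\bSigma\hm\>\le n\|\bSigma\|_F=\oP(n^2).
\]
Hence $\<\bbm_\star,\bx-\om\>=\oP(n)$. Using $\|\bx-\om\|_\infty\le2$ and $\|\bx-\bbm_\star\|_1=n[1-M(\bbm_\star)]$, we get
\begin{equation}\label{eq:locate}
1-M(\om)=\frac{\<\bx,\bx-\om\>}{n}=\frac{\<\bx-\bbm_\star,\bx-\om\>}{n}+\oP(1)\le\frac{2\delta}3+\oP(1).
\end{equation}

\medskip\noindent{\bf Step 2. Apply strong convexity.}
Let $\bu=\tanh\Theta(\om)\in(-1,1)^n$. By Proposition \ref{prop:cavity}, $\|\bu-\om\|_2=\oP(\sqrt n)$, so \eqref{eq:locate} gives $\P(\bu\in\cD)\to1$. On $\cE_n$ the Jacobian of $\Theta$ has norm at most $\lambda\|\bY\|_\op+3\lambda^2\le 4\lambda^2+3\lambda$ throughout the cube. Thus, on $\cE_n\cap\{\bu\in\cD\}$, Proposition \ref{prop:landscape}(b) and \eqref{eq:grad} yield
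\[
\tfrac12\|\bu-\bbm_\star\|_2\le\|n\nabla\cF(\bu)\|_2=\|\Theta(\om)-\Theta(\bu)\|_2\le(4\lambda^2+3\lambda)\|\om-\bu\|_2 .
\]
It follows that $\|\om-\bbm_\star\|_2=\oP(\sqrt n)$.

\medskip\noindent{\bf Step 3. Remove the pinning.}
Let $\overline{\bX}=\E[\bx\bx^\sT\mid\bY,x_1,\dots,x_k]=\bSigma+\om\,\om^\sT$. Then
\[
\|\overline{\bX}-\hm\hm^\sT\|_F\le\|\bSigma\|_F+2\sqrt n\,\|\om-\bbm_\star\|_2=\oP(n),
\]
and the left side never exceeds $2n$. Since $\XB=\E[\overline{\bX}\mid\bY]$, Jensen's inequality and bounded convergence give
\[
\E\|\XB-\hm\hm^\sT\|_F^2\le\E\|\overline{\bX}-\hm\hm^\sT\|_F^2=o(n^2).
\]
The random variable in \eqref{eq:main} equals $n^{-2}\|\XB-\hm\hm^\sT\|_F^2$ on $\cE_n$, and is at most $4$ otherwise. This proves \eqref{eq:main}.
\end{proof}

\section{Proof of Proposition \ref{prop:landscape}}\label{sec:landscape}

Conjugation by $\diag(\bx)$ preserves the law of $\bW$, so we may take $\bx=\ones$. Throughout, $\lambda$ exceeds a large absolute constant. Let $\ell=\lceil n/\lambda^3\rceil$, and let $\cE_n$ be the event that
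\begin{equation}\label{eq:event}
\|\bW\|_\op\le3,\qquad \max_{|S|=\ell}\|\bW_S\|_\op\le\frac1{4\lambda},\qquad
\#\Big\{i:|(\bW\ones)_i|>\frac\lambda{10}\Big\}\le3ne^{-\lambda^2/200}.
\end{equation}
The first condition holds with probability tending to one by \eqref{eq:tail}. For the second, note that $2\sqrt{\ell/n}\le1/(8\lambda)$ for large $n$. By \eqref{eq:tail} and a union bound, it fails with probability at most $2(e\lambda^3)^\ell e^{-n/(256\lambda^2)}\to0$. For the third, $\bW\ones$ has the law of $(\xi_i+\xi_0/\sqrt n)_{i\le n}$ with $\xi_0,\dots,\xi_n$ i.i.d.\ standard normal. The count divided by $n$ therefore converges in probability to $\P(|\xi_1|>\lambda/10)\le2e^{-\lambda^2/200}$. Hence $\P(\cE_n)\to1$.

The rest of the argument is deterministic on $\cE_n$. We abbreviate $M=M(\bbm)$ and $Q=Q(\bbm)$, and recall that $M^2\le Q\le1$.

\subsection{Localization of critical points}

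Let $\bbm\in\cC_{\lambda,n}$. Since $\cF$ is even, we may assume $M\ge0$. We have
\[
-\frac{\lambda^2}3\ge\cF(\bbm)\ge-\log2-\frac{3\lambda}2-\frac{\lambda^2}2M^2-\frac{\lambda^2}4(1-M^2)^2
=-\log 2-\frac{3\lambda}2-\frac{\lambda^2}4(1+M^4).
\]
As $(3/4)^4<1/3$, this forces $M\ge3/4$ for large $\lambda$. In particular $M+Q-1\ge5/16>3/10$.

Put $\bd=\ones-\bbm$, so that $0\le d_i\le2$. Then
\[
\Theta_i(\bbm)=\lambda^2M+\lambda(\bW\bbm)_i-\lambda^2(1-Q)m_i\ge\tfrac3{10}\lambda^2+\lambda(\bW\ones)_i-\lambda(\bW\bd)_i .
\]
If $|(\bW\ones)_i|$ and $|(\bW\bd)_i|$ are both at most $\lambda/10$, then $\Theta_i(\bbm)\ge\lambda^2/10$, and so $d_i=1-\tanh\Theta_i(\bbm)\le2e^{-\lambda^2/5}$. Consequently, for every $i$,
\[
d_i^2\le4e^{-2\lambda^2/5}+4\cdot\ones\{|(\bW\ones)_i|>\lambda/10\}+\frac{400}{\lambda^2}(\bW\bd)_i^2 .
\]
Summing over $i$ and using \eqref{eq:event},
\[
\|\bd\|_2^2\le16ne^{-\lambda^2/200}+\frac{3600}{\lambda^2}\|\bd\|_2^2 .
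\]
For large $\lambda$ the last term is at most half of the left side. Therefore $1-M\le\|\bd\|_2/\sqrt n\le6e^{-\lambda^2/400}\le\delta/3$, which proves (a).

\subsection{Strong convexity}

Let $\bbm\in\cD$, so that $1-Q\le2\delta$. For $\bv\in\R^n$, put $N^2=\sum_iv_i^2/(1-m_i^2)$. Then $\|\bv\|_2\le N$ and, by Cauchy-Schwarz,
\begin{equation}\label{eq:l1}
\|\bv\|_1^2\le N^2\sum_{i=1}^n(1-m_i^2)\le2\delta nN^2 .
\end{equation}
Write $\bv=\ba+\bw$, where $\ba$ keeps the $\ell$ coordinates of largest absolute value. Since $\|\bw\|_\infty\le\|\bv\|_1/\ell$, we have $\|\bw\|_2^2\le\|\bv\|_1^2/\ell\le2\lambda^{-3}N^2$. By \eqref{eq:event},
\[
\lambda\<\bv,\bW\bv\>=\lambda\<\ba,\bW\ba\>+\lambda\<\bw,\bW(\bv+\ba)\>\le\Big(\frac14+6\sqrt{2/\lambda}\Big)N^2 .
\]
The two rank-one terms in \eqref{eq:hess} are also controlled by \eqref{eq:l1}:
\[
\frac{\lambda^2}n\<\ones,\bv\>^2+\frac{2\lambda^2}n\<\bbm,\bv\>^2\le\frac{3\lambda^2}{n}\|\bv\|_1^2\le6\lambda^{-4}N^2 .
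\]
Dropping the nonnegative term $\lambda^2(1-Q)\|\bv\|_2^2$, we obtain
\[
\<\bv,n\nabla^2\cF(\bbm)\bv\>\ge\Big(\frac34-6\sqrt{2/\lambda}-6\lambda^{-4}\Big)N^2\ge\frac12\|\bv\|_2^2
\]
for large $\lambda$. This proves (b).

\subsection{Existence and uniqueness}

The continuous function $\cF$ attains its minimum on the cube. At a boundary point, the derivative of $-h$ in the inward direction is $-\infty$ while the other terms are smooth. Hence every global minimizer is an interior critical point. Its value is at most $\cF(\ones)\le-\lambda^2/2+3\lambda/2\le-\lambda^2/3$, so it belongs to $\cC_{\lambda,n}$. By (a), $\cC_{\lambda,n}\subseteq\cD\cup(-\cD)$, and by (b), $\cD$ contains at most one critical point. Since $\cF$ is even, (c) follows. \qed

\section{Proof of Proposition \ref{prop:cavity}}\label{sec:cavity}

We separate the last spin from the others. Let $\bx'=(x_1,\dots,x_{n-1})$, let $\bY'$ be the corresponding principal block of $\bY$, and let $\by=(Y_{in})_{i<n}$. Write $\cG_k$ for the $\sigma$-field generated by $(\bY',x_1,\dots,x_k)$.

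\subsection{Pinning}

\begin{lemma}\label{lem:pin}
For $n\ge4$ there is an integer $0\le k<\sqrt n$ such that $\bC=\Cov(\bx'\mid\cG_k)$ satisfies $\E\|\bC\|_F^2\le n^2/\lfloor\sqrt n\rfloor+n$.
\end{lemma}

\begin{proof}
Let $J=\lfloor\sqrt n\rfloor\le n-2$, and consider the martingale $Z_k=\E[x_{n-1}\mid\cG_k]\in[-1,1]$. Its increments are orthogonal, so $\E(Z_{k+1}-Z_k)^2\le1/J$ for some $k<J$. Since
\[
\Cov(x_{n-1},x_{k+1}\mid\cG_k)=\E[(Z_{k+1}-Z_k)x_{k+1}\mid\cG_k],
\]
we get $\E\, C_{n-1,k+1}^2\le1/J$. By symmetry, the same bound holds for $\E\, C_{ij}^2$ whenever $i\neq j$ and $i,j>k$. Entries with an index at most $k$ vanish, and diagonal entries are at most $1$.
\end{proof}

Fix this $k$, and let $\nu$ be the conditional law of $\bx'$ given $\cG_k$. We write $\nu[\,\cdot\,]$ for the average over independent samples $\bsigma,\widetilde\bsigma$ from $\nu$, and set
\[
\bb=\nu[\bsigma],\qquad R=\<\bsigma,\widetilde\bsigma\>/n,\qquad q=\nu[R]=\|\bb\|_2^2/n .
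\]
Because $n^2\nu[R^2]=\|\bC+\bb\bb^\sT\|_F^2$, we have
\begin{equation}\label{eq:var}
\Var_\nu(R)=\frac{\|\bC\|_F^2+2\<\bb,\bC\bb\>}{n^2}\le\frac{3\|\bC\|_F}{n}.
\end{equation}
Lemma \ref{lem:pin} thus gives
\begin{equation}\label{eq:overlap}
\eps_n:=\E\,\nu[|R-q|]\to0 .
\end{equation}

\subsection{Adding the last spin}

Given $\cG_k$ and $\bx=(\bsigma,s)$, the vector $\by$ has law $\cN(\lambda s\bsigma/n,\id/n)$. The spin $x_n$ is independent of $(\bY',\bx')$, and $Y_{nn}$ is independent of $(\bY',\by,\bx)$. By Bayes' rule, the law of $\bx$ given $(\bY,x_1,\dots,x_k)$ is
\begin{equation}\label{eq:bayes}
\nu_+(\bsigma,s)=\frac{\nu(\bsigma)\,e^{\lambda s\<\by,\bsigma\>}}{\Phi(\lambda)+\Phi(-\lambda)},\qquad \Phi(t)=\nu\big[e^{t\<\by,\bsigma\>}\big].
\end{equation}

It is convenient to compute under the law $\P_0$ that agrees with $\P$ on $\cG_k$ but makes $\by\sim\cN(\bzero,\id/n)$ independent of $\cG_k$. Put $r=(n-1)/n$. On the $\sigma$-field generated by $\cG_k$ and $\by$,
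\[
\frac{\d\P}{\d\P_0}=e^{-\lambda^2r/2}\,\nu[\cosh(\lambda\<\by,\bsigma\>)].
\]
For each fixed $\bsigma$ we have $\E_0\cosh^2(\lambda\<\by,\bsigma\>)\le e^{2\lambda^2}$. Hence $\P(B)\le e^{\lambda^2}\P_0(B)^{1/2}$ for events $B$ in this $\sigma$-field, and convergence in $\P_0$-probability implies convergence in $\P$-probability.

\medskip\noindent{\bf Step 1. The overlap stays concentrated.}
The $\bsigma$-marginal of $\nu_+$ has density at most $\cosh(\lambda\<\by,\bsigma\>)$ with respect to $\nu$. Integrating over $\by$ first and using Cauchy-Schwarz,
\[
\E_0\,\nu_+[|R-q|]\le\E_0\,\nu\big[|R-q|\cosh(\lambda\<\by,\bsigma\>)\cosh(\lambda\<\by,\widetilde\bsigma\>)\big]\le e^{2\lambda^2}\eps_n\to0 .
\]
The full overlap $R+s\tilde s/n$ of two samples from $\nu_+$ is bounded by $1$ in absolute value and has mean $Q(\om)$. By the identity in \eqref{eq:var}, applied to $\nu_+$, its variance is at least $\|\bSigma\|_F^2/n^2$. We conclude that
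\begin{equation}\label{eq:Qq}
Q(\om)=q+\oP(1),\qquad\|\bSigma\|_F=\oP(n).
\end{equation}
This is the first claim of the proposition.

\medskip\noindent{\bf Step 2. The cavity field is nearly Gaussian.}
Fix $t\in\R$ and let $\Psi(t)=\exp\{t\<\by,\bb\>+t^2(r-q)/2\}$. Expanding the square and integrating over $\by$ gives
\begin{align*}
\E_0\big[(\Phi(t)-\Psi(t))^2\,\big|\,\cG_k\big]
&=e^{t^2r}\Big(\nu\big[e^{t^2R}\big]-2\nu\big[e^{t^2\<\bsigma,\bb\>/n}\big]+e^{t^2q}\Big)\\
&\le e^{t^2r}\Big(\nu\big[e^{t^2R}\big]-e^{t^2q}\Big)\le t^2e^{2t^2}\nu[|R-q|],
\end{align*}
where the first inequality is Jensen's. Under $\P_0$, the variable $\<\by,\bb\>$ is conditionally centered Gaussian with variance $q\le1$, so $1/\Psi(t)$ is bounded in probability. By \eqref{eq:overlap}, $\Phi(t)/\Psi(t)\to1$ in probability under $\P_0$, and hence under $\P$. In terms of $K(t)=\log\Phi(t)-t\<\by,\bb\>$, this says that
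\begin{equation}\label{eq:K}
K(t)=t^2(1-q)/2+\oP(1)\qquad\text{for each fixed }t .
\end{equation}
The function $K$ is convex. For any $\zeta>0$, the derivative $K'(t)$ lies between the difference quotients on $[t-\zeta,t]$ and $[t,t+\zeta]$, which equal $(t\mp\zeta/2)(1-q)+\oP(1)$. As $\zeta$ is arbitrary,
\begin{equation}\label{eq:Kprime}
K'(t)=t(1-q)+\oP(1).
\end{equation}

\medskip\noindent{\bf Step 3. The TAP equations.}
By \eqref{eq:bayes} and \eqref{eq:K},
\begin{equation}\label{eq:mn}
\overline m_n=\tanh\Big(\frac12\log\frac{\Phi(\lambda)}{\Phi(-\lambda)}\Big)=\tanh(\lambda\<\by,\bb\>)+\oP(1).
\end{equation}
By \eqref{eq:bayes} and \eqref{eq:Kprime},
\begin{align*}
\sum_{j<n}Y_{nj}\overline m_j=\frac{\Phi'(\lambda)+\Phi'(-\lambda)}{\Phi(\lambda)+\Phi(-\lambda)}
&=\<\by,\bb\>+\frac{1+\overline m_n}2K'(\lambda)+\frac{1-\overline m_n}2K'(-\lambda)\\
&=\<\by,\bb\>+\lambda(1-q)\overline m_n+\oP(1).
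\end{align*}
The term $\lambda(1-q)\overline m_n$ is exactly what the Onsager correction removes. Indeed, \eqref{eq:Qq} and $Y_{nn}=\oP(1)$ now give $\Theta_n(\om)=\lambda\<\by,\bb\>+\oP(1)$. Together with \eqref{eq:mn}, this shows that $\overline m_n-\tanh\Theta_n(\om)\to0$ in probability, and in $L^2$ since it is bounded. The indices $k+1,\dots,n$ play symmetric roles in $(\bY,\om)$. Therefore
\[
\frac1n\E\|\om-\tanh\Theta(\om)\|_2^2\le\frac{4k}n+\E\big(\overline m_n-\tanh\Theta_n(\om)\big)^2\to0 .
\]
This proves Proposition \ref{prop:cavity}, and completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Proof of Theorem \ref{thm:complexity}}\label{sec:complexity}

We again take $\bx=\ones$. Given $\bbm$, write $\bz=\arctanh(\bbm)$, $(q,\varphi,a,e)=\theta(\bbm)$ and $\bLambda=\diag(1/(1-\bbm^2))$. The gradient and Hessian of $n\cF_{\beta,\lambda}$ are
\begin{align*}
\bg(\bbm)&=\bu-\beta\bW\bbm,\qquad\text{where }\ \bu=\bz-\beta\lambda\varphi\ones+\beta^2(1-q)\bbm,\\
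\bH(\bbm)&=\bLambda+\beta^2(1-q)\id-\beta\bW-\frac{\beta\lambda}n\ones\ones^\sT-\frac{2\beta^2}n\bbm\bbm^\sT .
\end{align*}
We use the following standard results.
\begin{itemize}
\item \emph{Kac-Rice formula} \cite[Theorem 6.2 and Proposition 6.5]{AW09}. Let $\bg$ be an $\R^n$-valued Gaussian field with $C^2$ paths on an open subset of $\R^n$, such that each $\bg(\bbm)$ has a density $p_\bbm$. The expected number of its zeros in a Borel set $B$ is $\int_B\E[|\det\nabla\bg(\bbm)|\mid\bg(\bbm)=\bzero]\,p_\bbm(\bzero)\,\d\bbm$.
\item \emph{Sudakov-Fernique inequality} \cite[Theorem 2.2.3]{AT07}. If two almost surely bounded Gaussian processes have the same means and $\E(X_v-X_w)^2\le\E(X'_v-X'_w)^2$ for all $v,w$, then $\E\sup X\le\E\sup X'$.
\item \emph{Gaussian concentration} \cite[Theorem 5.5]{BLM13}. An $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\E e^{s(f-\E f)}\le e^{s^2L^2/2}$ for all real $s$. Note that $\bW$, with the Frobenius norm, is a $\sqrt{2/n}$-Lipschitz function of such a vector.
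\end{itemize}
Below, $C$ denotes constants that do not depend on $n$, $\bbm$ or $\bLambda$.

\subsection{Determinant of the Hessian}

Fix $\eps\in(0,1)$. Choose a smooth $\psi:\R\to\R$ with $\psi(s)\ge\log|s|$ everywhere, $\psi(s)=\log(s+3\eps)$ for $s\ge-\eps$, and $\psi(s)=\log|s|$ for $s\le-2\eps$. Its first two derivatives are bounded. In this subsection $C$ may depend on $\eps$.

\begin{lemma}\label{lem:interp}
Let $\bLambda\succeq\id$ be diagonal, let $\alpha=\Tr(\bLambda^{-1})/n$, and let $\bA=\bLambda+\beta^2\alpha\id-\beta\bW$. Then
\[
\big(\E\, e^{2\Tr\psi(\bA)}\big)^{1/2}\le C\det(\bLambda)\,e^{n\beta^2\alpha^2/2+3\eps n}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le\beta^2$, let $\bA_t=\bLambda+t\alpha\id-\sqrt t\,\bW$. We first show that $\bA_t$ is nearly positive. For unit vectors $\bv,\bw$,
\[
\E\big(\<\bv,\bW\bv\>-\<\bw,\bW\bw\>\big)^2=\frac4n\big(1-\<\bv,\bw\>^2\big)\le\frac4n\|\bv-\bw\|_2^2 .
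\]
With $\bxi\sim\cN(\bzero,\id)$, the Sudakov-Fernique inequality gives
\[
\E\max_{\|\bv\|_2=1}\<\bv,(\sqrt t\,\bW-\bLambda)\bv\>\le\E\max_{\bv\in\R^n}\Big\{2\sqrt{t/n}\,\<\bxi,\bv\>-\<\bv,\bLambda\bv\>\Big\}=\frac tn\E\<\bxi,\bLambda^{-1}\bxi\>=t\alpha .
\]
Thus $\E\lambda_{\min}(\bA_t)\ge0$, and concentration gives $\P(\lambda_{\min}(\bA_t)<-\eps)\le e^{-n\eps^2/(4\beta^2)}$.

Let $s_1,\dots,s_n$ be the eigenvalues of $\bA_t$. In an eigenbasis, the second derivative of $\Tr\psi$ in a symmetric direction $\bX$ is $\sum_{i,j}D_{ij}X_{ij}^2$, where $D_{ij}=(\psi'(s_i)-\psi'(s_j))/(s_i-s_j)$, read as $\psi''(s_i)$ if $s_i=s_j$ \cite[Section V.3]{Bha97}. Gaussian integration by parts and the orthogonal invariance of the GOE yield
\[
\frac{\d}{\d t}\E\Tr\psi(\bA_t)=\E\Big[\alpha\sum_i\psi'(s_i)+\frac1{2n}\sum_{i,j}D_{ij}+\frac1{2n}\sum_iD_{ii}\Big].
\]
The bracket is always at most $Cn$. If $\lambda_{\min}(\bA_t)\ge-\eps$, then $D_{ij}=-\psi'(s_i)\psi'(s_j)$. In that case, with $G=\sum_i\psi'(s_i)$, the bracket is at most
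\[
\alpha G-\frac{G^2}{2n}\le\frac{n\alpha^2}2 .
\]
Integrating in $t$, and using $\Tr\psi(\bLambda)\le\log\det\bLambda+3\eps n$, we find
\[
\E\Tr\psi(\bA)\le\log\det\bLambda+3\eps n+n\beta^2\alpha^2/2+C .
\]
Finally, $\Tr\psi$ is $\sqrt n\|\psi'\|_\infty$-Lipschitz in Frobenius norm. Hence $\Tr\psi(\bA)$ is a $C$-Lipschitz function of the underlying standard Gaussians, and concentration finishes the proof.
\end{proof}

\begin{lemma}\label{lem:det}
Uniformly over $\bbm\in(V_n)^n$ with $q\ge\eta$,
\[
\E\big[|\det\bH(\bbm)|\ \big|\ \bg(\bbm)=\bzero\big]\le\det(\bLambda)\,e^{n\beta^2(1-q)^2/2+o(n)} .
\]
\end{lemma}

\begin{proof}
Let $\bP$ be the projection onto $\bbm^\perp$. The matrix $\bP\bW\bP$ is independent of $\bW\bbm$, while $\bW-\bP\bW\bP$ is determined by $\bW\bbm$ and has norm at most $3\|\bW\bbm\|_2/\|\bbm\|_2$. The conditioning sets $\bW\bbm=\bu/\beta$, and $\|\bu\|_2/\|\bbm\|_2\le Cn^b$. Also $\|\bLambda\|_\op\le e^{n^b}$ and $\Tr(\bLambda^{-1})/n=1-q$.

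We can therefore realize the conditioned Hessian $\bH$ and the matrix $\bA$ of Lemma \ref{lem:interp} using one unconditioned $\bW$. Their quadratic forms then agree on $\{\bbm,\ones\}^\perp$, and both have norm at most $L=C(e^{n^b}+\|\bW\|_\op)$. By Cauchy interlacing, their eigenvalue counting functions differ by at most $2$. Hence
\[
\log|\det\bH|\le\Tr\psi(\bH)\le\Tr\psi(\bA)+2\int_{-L}^L|\psi'(s)|\,\d s\le\Tr\psi(\bA)+4\log L+C .
\]
By \eqref{eq:tail}, $(\E L^8)^{1/2}\le Ce^{4n^b}$. The claim follows from Cauchy-Schwarz and Lemma \ref{lem:interp}, since $b<1$ and $\eps$ is arbitrary.
\end{proof}

\subsection{Kac-Rice formula}

For $\bbm\ne\bzero$, the Gaussian vector $\bg(\bbm)$ has mean $\bu$ and nondegenerate covariance $\beta^2(q\id+\bbm\bbm^\sT/n)$. Thus
\[
p_\bbm(\bzero)=\frac{1}{\sqrt2\,(2\pi\beta^2q)^{n/2}}\exp\Big\{-\frac{\|\bu\|_2^2}{2\beta^2q}+\frac{\<\bu,\bbm\>^2}{4\beta^2nq^2}\Big\}.
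\]
Put
\[
\bw=\bz-\beta\lambda\varphi\ones,\qquad\kappa=\beta^2(1-q),\qquad c=\frac{\<\bw,\bbm\>}{nq}=\frac{a-\beta\lambda\varphi^2}q .
\]
Then $\|\bu\|_2^2=\|\bw\|_2^2+nq(2\kappa c+\kappa^2)$ and $\<\bu,\bbm\>=nq(c+\kappa)$. Since $\Delta(\theta)=(c-\kappa)^2/(4\beta^2)$, substitution gives
\[
\sqrt2\,e^{n\beta^2(1-q)^2/2}p_\bbm(\bzero)=f(\theta(\bbm),\bz),\qquad\text{where }\ f(\theta,\bz)=e^{n\Delta(\theta)}\prod_{i=1}^n\gamma_\theta(z_i).
\]
Apply the Kac-Rice formula on $(-1,1)^n\setminus\{\bzero\}$ and then Lemma \ref{lem:det}. Since $\det(\bLambda)\,\d\bbm=\d\bz$, we obtain, with $\theta_\bz=\theta(\tanh\bz)$,
\begin{equation}\label{eq:KR}
\E[\Crit_n(U,V_n)]\le e^{o(n)}\int_{\R^n}\ones\{\theta_\bz\in U\}\,f(\theta_\bz,\bz)\,\d\bz .
\end{equation}

\subsection{Chernoff bound}

We may assume that $\sup_US_\star<\infty$. Fix a real number $s>\sup_US_\star$. It suffices to bound the integral in \eqref{eq:KR} by $Ce^{ns}$.

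We first discard large $\bz$. Cauchy-Schwarz gives $c^2\le\|\bw\|_2^2/(nq)$, and $(c-\kappa)^2\le\frac32c^2+3\kappa^2$. Hence, for $q\in[\eta,1]$,
\[
f(\theta_\bz,\bz)\le\exp\Big\{Cn-\frac{\|\bw\|_2^2}{8\beta^2q}\Big\}\le\exp\Big\{Cn-\frac{\|\bz\|_2^2}{16\beta^2}\Big\}.
\]
For a large enough constant $\rho$, the region $\|\bz\|_2^2>\rho n$ thus contributes at most $e^{ns}$. In the remaining region, $\theta_\bz$ ranges over a compact set $U_0\subseteq U$ that does not depend on $n$. Moreover, $\theta\mapsto n^{-1}\log f(\theta,\bz)$ is Lipschitz on $U_0$, uniformly in $n$ and in $\|\bz\|_2^2\le\rho n$.

The identity $h(\tanh z)=\log(2\cosh z)-z\tanh z$ shows that $n^{-1}\sum_iT(z_i)=\tau(\theta_\bz)$. Given $\theta\in U_0$, choose $\omega$ with $S(\theta;\omega)<s$. By the Lipschitz bound and the continuity of $\tau$, there is a neighborhood $O$ of $\theta$ in $U_0$, independent of $n$, such that $\theta_\bz\in O$ and $\|\bz\|_2^2\le\rho n$ imply
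\[
f(\theta_\bz,\bz)\le e^{n[s-S(\theta;\omega)]}\,f(\theta,\bz)\prod_{i=1}^ne^{\<\omega,T(z_i)-\tau(\theta)\>}.
\]
By the definition of $S$, the integral of the right side over all of $\R^n$ is exactly $e^{ns}$. Finitely many such neighborhoods cover $U_0$, and the theorem follows. \qed

\end{document}
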